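\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{ex}{Example}

\title{Sharp oracle inequalities in the Gaussian setting:\\ the price of an unknown variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of the mean of a Gaussian vector of $\R^n$ with unknown variance $\sigma^2$, given an arbitrary collection of estimators computed from the same data. Baraud, Giraud and Huet proved an oracle inequality for this problem with a leading constant larger than one. We prove one with leading constant one and exponential deviations, with no assumption on the mean and no bound on the complexity of the estimators. It contains an additional term, of order at most $\sigma^2D^2/n$ for estimators of complexity at most $D$, and we show that such a term is unavoidable. For every family of linear models, we identify it up to a numerical factor. When the union of the models is a linear space of dimension $r$, it equals $(\sqrt n-\sqrt{n-r})^2\sigma^2$ up to a factor arbitrarily close to one, and the critical leading constant for dispensing with it is $n/(n-r)$. As an application, the three classical aggregation problems for $M$ linearly independent vectors can be solved simultaneously, with constant one and unknown variance, if and only if $M^2=O(n\log M)$.
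\end{abstract}

\section{Introduction}

\subsection{The setting and the approach}
We observe
\[
Y=f+\eps,\qquad \eps\sim\mathcal N(0,\sigma^2I_n),
\]
where both $f\in\R^n$ and $\sigma>0$ are unknown. We are given a collection $\FF=\{\wh f_\lambda,\ \lambda\in\Lambda\}$ of estimators of $f$, which may be infinite and may depend on $Y$ in any way. We want to do as well as the best of them.

\citet{BGH14}, hereafter BGH, measure the complexity of the estimators through a family $\SS$ of linear spaces with weights $\Delta(S)$. Suppose that each $\wh f_\lambda$ lies in a possibly random space $\wh S_\lambda\in\SS$, and that $1\le\dim(S)\vee\Delta(S)\le\kappa n$ on $\SS$ for some $\kappa<1$. Their main theorem then provides a selection rule $\wh\lambda$ with
\begin{equation}\label{eq:BGH}
\E\|f-\wh f_{\wh\lambda}\|^2\le \inf_{\lambda\in\Lambda}\Big\{A\,\E\|f-\wh f_\lambda\|^2+A'\sigma^2\,\E\big[\dim(\wh S_\lambda)\vee\Delta(\wh S_\lambda)\big]\Big\},
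\end{equation}
where the leading constant $A$ is larger than $2$. An inequality with $A=1$ is called \emph{sharp}. We determine when a sharp inequality is possible, and what must be added to it when it is not.

Our estimator is built in two steps. We aggregate the estimators using a crude estimate of the variance. We then move the aggregate towards $Y$ until it fits the data slightly better than all of them.

\subsection{The motivation}
When all the estimators are strongly biased, a bound with $A>1$ says little about the excess risk. When $\sigma$ is known, aggregation gives $A=1$. The following heuristic example indicates why the variance matters.

\begin{ex}
Let $\FF=\{0,\Pi_SY\}$, where $\Pi_S$ is the orthogonal projection onto a space $S$ of dimension $r$. Suppose that $Y$ looks like a standard Gaussian vector. It may be almost pure signal. A sharp inequality then forces the estimator to be as close to $Y$ as $\Pi_SY$ is, that is, within about $\sqrt{n-r}$. But $Y$ may also be pure noise. In that case $f=0$, and such an estimator has a loss of at least about $(\sqrt n-\sqrt{n-r})^2\ge r^2/(4n)$.
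\end{ex}

We shall see that overfitting of this kind is the only obstruction.

\subsection{A look at the literature}
For a known variance, sharp inequalities are obtained by exponential weights \citep{LB06,RT11,DS12} and by $Q$-aggregation \citep{R12,DRZ12,B18}. \citet{P26} recently treated convex and linear aggregation of affine estimators, with criteria that also involve $\sigma^2$.

The closest result to ours is that of \citet{B16}. He $Q$-aggregates a data-driven family of supports in linear regression, hence arbitrary sparse estimators. His inequality is sharp, but it requires an estimator $\wh\sigma^2\ge\sigma^2$, and its remainder is proportional to $\wh\sigma^2$. For an arbitrary $f$, a variance estimator based on residuals contains the squared bias divided by $n$. The constant in front of the bias then becomes $1+O(D/n)$ for a model of complexity $D$. The same term appears explicitly in \citet{G08}, who mixes least-squares estimators when the variance is unknown. The sharp inequalities of \citet{SvdG17} for square-root penalized estimators concern a correctly specified linear model.

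On the negative side, \citet{V12} shows that adaptation to both sparsity and variance fails in the ultra-high-dimensional regime, where the complexity exceeds $n$; see also \citet{GHV12}. We are not aware of an earlier lower bound showing that sharp inequalities already fail beyond complexity $\sqrt n$.

\subsection{What is new here?}
Theorem~\ref{thm:main} is a sharp version of the main theorem of BGH. It holds in deviation, needs no upper bound on $\sigma$, and puts no restriction on dimensions or weights. Its additional term measures how much the collection overfits the noise. Theorem~\ref{thm:lower} shows that every estimator satisfying a sharp inequality incurs this overfit almost surely. Theorem~\ref{thm:a} treats all other leading constants.

The first step of our procedure is $Q$-aggregation as in \citet{B16}, and our use of the spaces $\SS$ comes from BGH. The second step is reminiscent of Morozov's discrepancy principle. Its use to obtain the constant one, its analysis and the lower bounds are, to our knowledge, new. Our estimator is not an element of $\FF$, and we shall see that it cannot be. We have not tried to make the numerical constants small enough for practical use.

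Section~\ref{sec:main} presents the procedure and the three theorems. Sections~\ref{sec:ms}, \ref{sec:agg} and~\ref{sec:vs} apply them to model selection, aggregation and variable selection. The proofs are in Section~\ref{sec:proofs}. We write $d(z,E)$ for the Euclidean distance from $z$ to a set $E$, and $C$ for a numerical constant whose value may change at each occurrence.

\section{The procedure and the main result}\label{sec:main}

\subsection{The procedure}

\subsubsection{The spaces and the candidates}
\begin{ass}\label{H}
$\SS$ is a non-random, finite or countable family of linear subspaces of $\R^n$, and $\Delta:\SS\to\R_+$ satisfies $\sum_{S\in\SS}e^{-\Delta(S)}\le1$.
\end{ass}
This is assumed throughout. If the sum equals $\Sigma\in(1,\infty)$, one adds $\log\Sigma$ to $\Delta$. The complexity of $S$ is
\[
D(S)=1+\dim(S)+\Delta(S).
\]
As in BGH, each $\wh f_\lambda$ comes with a non-empty, possibly random, subset $\SS_\lambda$ of $\SS$. A \emph{candidate} is a pair $(u,S)$ such that $u$ lies in the closure of $\{\Pi_S\wh f_\lambda:\ \lambda\in\Lambda,\ S\in\SS_\lambda\}$. We denote by $\UU$ the set of all such $u$. The main case is $\wh f_\lambda\in\wh S_\lambda$ and $\SS_\lambda=\{\wh S_\lambda\}$. Then $\UU$ is just $\FF$, up to limit points.

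\subsubsection{The pilot estimator}
Call a candidate $(u,S)$ \emph{small} if $D(S)\le n/32$. If there is none, set $\bar f=Y$ and $\gamma=0$. Otherwise, let $s^2$ be the infimum of $\|Y-u\|^2/n$ over the small candidates, and let $K=640$. Among the probability measures $\theta$ on the small candidates with a finite second moment, let $\wh\theta$ minimize
\[
Q(\theta)=\frac12\Big\|Y-\int u\,d\theta\Big\|^2+\frac12\int\|Y-u\|^2d\theta+Ks^2\int D(S)\,d\theta .
\]
A minimizer exists. Indeed, only finitely many spaces have $D(S)\le n/32$, and second moments are bounded along a minimizing sequence. A subsequence therefore converges weakly, together with its means, and $Q$ is lower semicontinuous along it. We set
\[
\bar f=\int u\,d\wh\theta,\qquad \gamma^2=\int\|u-\bar f\|^2d\wh\theta .
\]

\subsubsection{The correction}
Identify $\R^n$ with $\R^n\times\{0\}\subset\R^{n+1}$, and set
\[
g_0=(\bar f,\gamma/2)\in\R^{n+1},\qquad g_t=(1-t)g_0+tY .
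\]
The extra coordinate keeps track of the dispersion of $\wh\theta$. Fix $\eta\in(0,1/4]$, and let $\wh t$ be the smallest $t\in[0,1]$ such that
\begin{equation}\label{eq:cert}
\|Y-g_t\|^2+\frac{\eta}{2+\eta}\|g_t-u\|^2\le\|Y-u\|^2\qquad\text{for all }u\in\UU .
\end{equation}
This condition is closed in $t$ and holds for $t=1$. Our estimator is
\[
\wh f=(1-\wh t\,)\bar f+\wh t\,Y .
\]
With finitely many candidates, computing $\wh f$ takes one convex quadratic program and one quadratic equation per candidate. Our bounds are pathwise. When we pass to probabilities or expectations, we assume that the quantities involved are measurable.

\subsection{The main result}
For $z,w\in\R^n$, define the \emph{overfit}
\[
\OO(z,w)=\big(\|w\|-d(z+w,\UU)\big)_+ .
\]
The set $\UU$ is always the one built from the actual data. Thus $\OO(f,\eps)$ is the amount by which the best-fitting candidate is closer to $Y$ than $f$ is.

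\begin{thm}\label{thm:main}
For all $f\in\R^n$ and $\sigma>0$, there is a random variable $\zeta\ge0$ with $\E e^{\zeta}\le4$ such that, almost surely, for all $\lambda\in\Lambda$ and $S\in\SS_\lambda$,
\begin{equation}\label{eq:main}
\|f-\wh f\|^2\le\|f-\Pi_S\wh f_\lambda\|^2+\frac C\eta\,\sigma^2\big(D(S)+\zeta\big)
+\min\big\{\OO^2\big(f,(1+\eta)\eps\big),\ \OO^2\big(\Pi_Sf,4\eps\big)\big\}.
\end{equation}
Furthermore, with $\wh D=\sup\{D(S):\ S\in\bigcup_\lambda\SS_\lambda\}$,
\begin{equation}\label{eq:crude}
\OO^2\big(f,(1+\eta)\eps\big)\le C\sigma^2\Big(\frac{\wh D^2}{n}\wedge n+\zeta\Big).
\end{equation}
\end{thm}

Taking $\eta=1/4$ gives the sharp counterpart of \eqref{eq:BGH}.

\begin{cor}\label{cor:main}
Suppose that $\wh f_\lambda\in\wh S_\lambda\in\SS_\lambda$ for all $\lambda$. For all $x>0$, with probability at least $1-4e^{-x}$,
\[
\|f-\wh f\|^2\le\inf_{\lambda\in\Lambda}\Big\{\|f-\wh f_\lambda\|^2+C\sigma^2D(\wh S_\lambda)\Big\}+C\sigma^2\Big(\frac{\wh D^2}{n}\wedge n+x\Big).
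\]
The same bound holds in expectation, with $x=0$.
\end{cor}

Let us comment on these bounds. When $\wh D\le\sqrt n$, the additional term is absorbed by $C\sigma^2D(\wh S_\lambda)$, and not knowing the variance costs nothing.

For general estimators, the bound of BGH involves both $\|f-\wh f_\lambda\|^2$ and $\|\wh f_\lambda-\Pi_S\wh f_\lambda\|^2$. The first term in \eqref{eq:main} is at most $(\|f-\wh f_\lambda\|+\|\wh f_\lambda-\Pi_S\wh f_\lambda\|)^2$. It cannot be replaced by $\|f-\wh f_\lambda\|^2+c\|\wh f_\lambda-\Pi_S\wh f_\lambda\|^2$ for a fixed $c>0$, even if $\sigma$ is known. To see this, let $\FF$ consist of all constant estimators and let $\SS=\{\{0\}\}$. The risk would then be at most $c\|f\|^2/(1+c)+O(\sigma^2)$. Under the prior $\mathcal N(0,\sigma^2I_n/(2c))$, this averages to $n\sigma^2/(2c+2)+O(\sigma^2)$, whereas the Bayes risk is $n\sigma^2/(2c+1)$.

We now turn to the necessity of the overfit. The next result applies to any oracle inequality whose remainder vanishes with $\sigma$, however slowly.

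\begin{thm}\label{thm:lower}
Let $a\ge1$ and let $\Lambda$ be countable. Suppose that $\wh f_\lambda=h_\lambda(Y)$, where $h_\lambda$ is Borel and $\|h_\lambda(y)\|\le c_\lambda(1+\|y\|)$ for some $c_\lambda<\infty$. Let $\wt f=h(Y)$ be an estimator such that, for all $f\in\R^n$ and $\lambda\in\Lambda$,
\[
\limsup_{\sigma\to0}\Big\{\E\|f-\wt f\|^2-a^2\,\E\|f-\wh f_\lambda\|^2\Big\}\le0 .
\]
Then, for all $f$ and all $\sigma>0$, almost surely,
\[
\|Y-\wt f\|\le a\,d(Y,\FF)\qquad\text{and}\qquad \|f-\wt f\|^2\ge\big(\|\eps\|-a\,d(Y,\FF)\big)_+^2 .
\]
\end{thm}

For $a=1$ and in the main case, the lower bound is $\OO^2(f,\eps)$. So the loss of $\wh f$ is at most the oracle bound plus the loss that no sharp procedure can avoid, up to the factor $1+\eta$ on the noise. Our proof needs $\eta>0$.

Theorem~\ref{thm:lower} also explains why we move towards $Y$. Suppose that all the estimators lie in a space $S_*$ and that $\Pi_{S_*}Y$ is one of them. Then the only estimator with values in $S_*$ that satisfies a sharp inequality is $\Pi_{S_*}Y$ itself. This rules out every adaptive rule that selects or averages elements of $\FF$.

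The lower bound is also attained for the other leading constants. For $a\ge1$, let $\wh f_{[a]}$ be the point closest to $\bar f$ in the closed ball with center $Y$ and radius $a\,d(Y,\UU)$.

\begin{thm}\label{thm:a}
With the same $\zeta$, almost surely, for all $a\ge1$, $\delta\in(0,1]$, $\lambda\in\Lambda$ and $S\in\SS_\lambda$,
\[
\|f-\wh f_{[a]}\|^2\le(1+\delta)a^2\|f-\Pi_S\wh f_\lambda\|^2+\frac{Ca^2}{\delta^2}\sigma^2\big(D(S)+\zeta\big)+\big(\|\eps\|-a\,d(Y,\UU)\big)_+^2 .
\]
\end{thm}

\section{Model selection}\label{sec:ms}
In this section $\FF=\{\Pi_SY,\ S\in\SS\}$, and each $\Pi_SY$ comes with the single space $S$. Let $\VV=\bigcup_{S\in\SS}S$ and $G\sim\mathcal N(0,I_n)$, and set
\[
W(z)=n-\E\,d^2(z+G,\VV),\qquad W_S=\sup_{z\in S}W(z),\qquad W^*=\sup_{z\in\R^n}W(z).
\]
Then $W(0)=\E\sup_{S}\|\Pi_SG\|^2$ and $0\le W(0)\le W_S\le W^*\le n$. For $w\in[0,n]$, let
\[
\varphi(w)=\big(\sqrt n-\sqrt{n-w}\big)^2,\qquad\text{so that}\qquad \frac{w^2}{4n}\le\varphi(w)\le\frac{w^2}{n}.
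\]
We say that an estimator $\wt f$ has \emph{leading constant $a^2$ and remainder $\psi:\SS\to\R_+$} if, for all $f$ and $\sigma$,
\begin{equation}\label{eq:oracle}
\E\|f-\wt f\|^2\le\inf_{S\in\SS}\big\{a^2d^2(f,S)+\psi(S)\sigma^2\big\}.
\end{equation}

\begin{cor}\label{cor:ms}
The following holds for every family $\SS$.
\begin{enumerate}
\item[(i)] The estimator $\wh f$ has leading constant one and remainder
\[
\psi(S)=C\eta^{-1}D(S)+\min\big\{(1+4\eta)\varphi(W^*),\ 17\varphi(W_S)\big\}.
\]
\item[(ii)] Let $a\ge1$ and $\delta\in(0,1]$. The estimator $\wh f_{[a]}$ has leading constant $(1+\delta)a^2$ and remainder
\[
\psi(S)=Ca^2\delta^{-2}D(S)+(1+\delta)\big(\sqrt n-a\sqrt{n-W^*}\big)_+^2 .
\]
\item[(iii)] If an estimator satisfies \eqref{eq:oracle} with $a\ge1$, then $\psi(S)\ge(\sqrt n-a\sqrt{n-W_S})_+^2$ for all $S\in\SS$. In particular, $\psi(S)\ge\varphi(W_S)$ when $a=1$.
\end{enumerate}
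\end{cor}

\subsection{When is a sharp inequality free?}
Let $C^*$ be the infimum of the constants $c$ such that some estimator has leading constant one and remainder $cD(S)$. By (i) and (iii), for every $\SS$ and $\Delta$,
\[
\frac\Gamma4\le C^*\le C+17\,\Gamma,\qquad\text{where}\qquad\Gamma=\sup_{S\in\SS}\frac{W_S^2}{nD(S)} .
\]
For example, take nested spaces $S_0\subset\dots\subset S_r$ with $\dim(S_j)=j$ and $\Delta(S_j)=j+1$. Then $\Gamma=r^2/(2n)$. Hence \eqref{eq:BGH} can hold with $A=1$ and a bounded $A'$ only if $r=O(\sqrt n)$, and this condition is sufficient for $\wh f$.

\subsection{The exact price}
We have $W^*=W(0)$ in two standard situations.
\begin{itemize}
\item $\VV$ is a linear space of dimension $r$. Then $W(z)=r-d^2(z,\VV)$.
\item Each $S\in\SS$ is spanned by a subset of a fixed orthonormal basis. In this basis, $d(y,\VV)$ is non-decreasing in each $|y_i|$, and $|z_i+G_i|$ is stochastically larger than $|G_i|$.
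\end{itemize}
In both cases, (i) and (iii) show that the price of the constant one is $\varphi(W(0))\sigma^2$, up to the factor $1+4\eta$. If $W(0)=\kappa n$ with $\kappa<1$, then (ii) and (iii) show that the critical leading constant is $1/(1-\kappa)$. Any larger constant is achievable with a remainder of order $D(S)$. Any smaller one forces a remainder of order $n$ on every model.

For general families, the factor $17$ cannot be replaced by a constant smaller than $2$. Let $\SS$ consist of $\{0\}$, with weight $1$, and of a countable dense set of lines of the cone $\{y_1^2=y_2^2+\dots+y_n^2\}$. For $z=(\beta\sqrt n,0,\dots,0)$ with $0\le\beta<1$, we have $n-W(z)\sim n(1-\beta)^2/2$ as $n\to\infty$. Hence $\varphi(W_{\{0\}})\sim c^2n$, where $c=1-1/\sqrt2$. Now take $\beta=\sqrt2c$ and $\sigma=1$. By Theorem~\ref{thm:lower} and Lemma~\ref{lem:W} below, an estimator with leading constant one has a risk of at least $(4+o(1))c^2n$ at $z$. Since $\|z\|^2=2c^2n$, this gives $\psi(\{0\})\ge(2+o(1))\varphi(W_{\{0\}})$.

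\subsection{Two further comments}
If $\dim(S)\vee\Delta(S)\le\kappa n$ on $\SS$ with $\kappa<1$, then $|\SS|\le e^{\kappa n}$. For $q>0$, Jensen's inequality and the Laplace transform of the $\chi^2$ distribution give
\[
e^{-q(n-W(z))}\le\sum_{S\in\SS}\E e^{-q\,d^2(z+G,S)}\le e^{\kappa n}(1+2q)^{-(1-\kappa)n/2}.
\]
Choosing $q$ large shows that $n/(n-W^*)$ is bounded in terms of $\kappa$. Since $\UU\subset\VV$ for any collection $\FF$, Theorem~\ref{thm:a} and Lemma~\ref{lem:W} then give a bound of the form \eqref{eq:BGH} for $\wh f_{[a]}$, with $a^2=n/(n-W^*)$ and no additional term.

Finally, the lower bound does not depend on letting $\sigma$ tend to zero. Two possible values of the variance are enough.

\begin{prop}\label{prop:two}
Let $c\ge1$ and suppose that $\psi\le c\,W(0)$ on $\SS$. If an estimator satisfies \eqref{eq:oracle} with $a=1$ for all $f$ and for $\sigma^2\in\{1,1/(4c)\}$, then $\psi(S)\ge W(0)^2/(16n)$ for all $S\in\SS$.
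\end{prop}

\section{Aggregation}\label{sec:agg}
Let $\phi_1,\dots,\phi_M$ be fixed vectors, $M\ge2$. Let $\FF_{\rm MS}$ be the set of these vectors, $\FF_{\rm Cv}$ their convex hull, and $\FF_{\rm L}$ their linear span, of dimension $r\ge1$. With $L=\max_j\|\phi_j\|/(\sigma\sqrt n)$, set
\[
\psi_{\rm MS}=\log M,\qquad\psi_{\rm Cv}=r\wedge\min_{1\le k\le M}\Big\{\frac{nL^2}{k}+k\log\frac{eM}{k}\Big\},\qquad\psi_{\rm L}=r .
\]
These are the usual rates of aggregation. BGH asked whether the first two can be achieved with constant one when the variance is unknown. For each problem taken separately, the answer is now known to be positive \citep{DRZ12,B19}. When the variance is known, a single estimator solves all three problems with constant one \citep{RT11}. We settle the simultaneous problem for an unknown variance.

Let $\SS$ consist of the spans $S_m$ of $\{\phi_j,\ j\in m\}$ for non-empty $m$. Set $\Delta(\FF_{\rm L})=1$. For the other spaces, let $\Delta(S)$ be the minimum of $|m|+\log\binom M{|m|}$ over the sets $m$ with $S_m=S$. Assumption~\ref{H} holds because $1/e+1/(e-1)<1$. Let $\wh f$ be as in Section~\ref{sec:ms}.

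\begin{cor}\label{cor:agg}
For all $f$, $\sigma$ and $\star\in\{{\rm MS},{\rm Cv},{\rm L}\}$,
\[
\E\|f-\wh f\|^2\le\inf_{g\in\FF_\star}\|f-g\|^2+\frac C\eta\,\psi_\star\,\sigma^2+(1+4\eta)\varphi(r)\sigma^2 .
\]
Conversely, suppose that $\E\|f-\wt f\|^2\le d^2(f,\FF_{\rm L})+\psi\sigma^2$ for all $f$ and $\sigma$ and some $\psi<\infty$. Then the risk of $\wt f$ is at least $\varphi(r)\sigma^2$ at every $f\in\FF_{\rm L}$, in particular at each $\phi_j$.
\end{cor}

For linearly independent vectors, $\psi_{\rm MS}$ is the smallest of the three rates and $\varphi(r)$ is of order $M^2/n$. The three problems can therefore be solved simultaneously with constant one if and only if $M^2=O(n\log M)$.

\section{Variable selection}\label{sec:vs}
Let $X$ be any $n\times p$ matrix, and let $\wh f_\lambda=X\wh\beta_\lambda$, where the $\wh\beta_\lambda$ are arbitrary estimators, such as those along the Lasso path. We do not assume that $f$ lies in the range of $X$. For $m\subset\{1,\dots,p\}$, let $S_m$ be the span of the corresponding columns. Let $\Delta(S)$ be the minimum of $1+|m|+\log\binom p{|m|}$ over the sets $m$ with $S_m=S$. To $\wh f_\lambda$ we attach the space indexed by the support of $\wh\beta_\lambda$, whose size we denote by $k_\lambda$.

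The function $c(k)=1+k\log(ep/k)$, with $c(0)=1$, is non-decreasing on $\{0,\dots,p\}$, and $D(S_m)\le3c(|m|)$. Corollary~\ref{cor:main} therefore reads as follows.

\begin{cor}
Let $\eta=1/4$ and $\wh k=\max_\lambda k_\lambda$. For all $x>0$, with probability at least $1-4e^{-x}$,
\[
\|f-\wh f\|^2\le\inf_{\lambda\in\Lambda}\Big\{\|f-X\wh\beta_\lambda\|^2+C\sigma^2c(k_\lambda)\Big\}+C\sigma^2\Big(\frac{c(\wh k)^2}{n}\wedge n+x\Big).
\]
\end{cor}

This is Corollary~1 of \citet{B16} with the true $\sigma^2$ in place of an upper estimate, at the cost of the term $c(\wh k)^2/n$. That term is needed. Take $X=I_n$ and the least-squares estimators on all supports of size at most $k$, with $1\le k\le n$. Keeping the largest coordinate of $G$ in each of $k$ disjoint blocks shows that $W(0)\ge c(k)/C$. Corollary~\ref{cor:ms}(iii) then forces a remainder of order $c(k)^2/n$.

\section{Proofs}\label{sec:proofs}
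We write $\tau=\|\eps\|$, and $P_{S,S'}$ for the orthogonal projection onto $S+S'+\R f$.

\subsection{Three lemmas}

\begin{lemma}\label{lem:noise}
There is a random variable $\zeta\ge0$ with $\E e^\zeta\le4$ such that, for all $S,S'\in\SS$,
\begin{gather}
\|P_{S,S'}\eps\|^2\le4\sigma^2\big(D(S)+D(S')+\zeta\big),\label{eq:N1}\\
\sigma^2(n\log2-2\zeta)\le\tau^2\le\sigma^2(2n+4\zeta).\label{eq:N2}
\end{gather}
\end{lemma}

\begin{proof}
A $\chi^2$ variable $Z$ with $k$ degrees of freedom satisfies $\E e^{Z/4}=2^{k/2}$ and $\E e^{-Z/2}=2^{-k/2}$. Define $\zeta$ by
\[
e^\zeta=1+\sum_{S,S'\in\SS}e^{\|P_{S,S'}\eps\|^2/(4\sigma^2)-D(S)-D(S')}+2^{-n/2}e^{\tau^2/(4\sigma^2)}+2^{n/2}e^{-\tau^2/(2\sigma^2)} .
\]
The term indexed by $(S,S')$ has expectation at most $e^{-\Delta(S)-\Delta(S')}$, so $\E e^\zeta\le4$. The inequalities follow because each term is at most $e^\zeta$.
\end{proof}

\begin{lemma}\label{lem:geo}
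Let $y\in\R^{n+1}$ and $t\in[0,1]$. Set $g=(1-t)y+tY$, $\rho=\|Y-g\|$ and $J=2(\tau\rho-\ip\eps{Y-g})$. Then
\[
\|f-g\|^2=(\tau-\rho)^2+J,\qquad 0\le J\le(1-t)\|f-y\|^2,
\]
and
\begin{equation}\label{eq:geo}
\|f-g\|^2\le(\tau-\rho)_+^2+(1-t)\|f-y\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The identity comes from $f-g=(Y-g)-\eps$, and $J\ge0$ by Cauchy--Schwarz. Let $R=\|Y-y\|$. Since $Y-g=(1-t)(Y-y)$, the identity for $t=0$ gives
\[
J=(1-t)\big[\|f-y\|^2-(\tau-R)^2\big].
\]
This proves the bound on $J$, and \eqref{eq:geo} when $\rho\le\tau$. If $\rho>\tau$, then $0<\rho-\tau\le(1-t)(R-\tau)$. Hence $(\rho-\tau)^2\le(1-t)(R-\tau)^2$, and \eqref{eq:geo} follows again.
\end{proof}

From now on we fix a candidate $(u,S)$ and write
\[
B=\|f-u\|^2,\qquad D=D(S),\qquad\ell=\|f-g_0\|^2=\|f-\bar f\|^2+\gamma^2/4 .
\]
If this candidate is small, $\wh\theta$ is defined, and we also set
\[
\bar D=\int D(S')\,d\wh\theta(v,S'),\qquad\xi^2=\int\|P_{S,S'}\eps\|^2\,d\wh\theta(v,S').
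\]
By \eqref{eq:N1},
\begin{equation}\label{eq:xi}
\xi^2\le4\sigma^2(D+\bar D+\zeta).
\end{equation}

\begin{lemma}\label{lem:pilot}
Suppose that $D\vee\zeta\le n/32$. Then $\tau^2\le3n\sigma^2$ and
\begin{gather}
\sigma^2/4\le s^2\le2B/n+6\sigma^2,\label{eq:s}\\
\ell\le B+Ks^2(D-\bar D)+4\xi^2.\label{eq:pilot}
\end{gather}
Moreover, for all $t\in[0,1]$ and $y\in S+\R f$,
\begin{equation}\label{eq:cross}
\ip\eps{g_t-y}\le t\tau^2+2\xi\|g_t-y\| .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\tau^2$ follows from \eqref{eq:N2}. The upper bound in \eqref{eq:s} follows from $ns^2\le\|Y-u\|^2\le2B+2\tau^2$. For any small candidate $(v,S')$, \eqref{eq:N1} and \eqref{eq:N2} give
\[
\|Y-v\|^2\ge\tau^2-\|P_{S',S'}\eps\|^2\ge\sigma^2\big(n\log2-8D(S')-6\zeta\big)\ge n\sigma^2\Big(\log2-\frac{14}{32}\Big)\ge\frac{n\sigma^2}4 .
\]
This proves \eqref{eq:s}.

The derivative of $Q$ at $\wh\theta$ in the direction of the point mass at $(u,S)$ is non-negative. With $T=\int\|v-u\|^2d\wh\theta=\|\bar f-u\|^2+\gamma^2$, this reads
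\[
\|Y-\bar f\|^2+T/2\le\|Y-u\|^2+Ks^2(D-\bar D).
\]
For every $y\in\R^{n+1}$,
\begin{equation}\label{eq:basic}
\|f-y\|^2-B=\|Y-y\|^2-\|Y-u\|^2+2\ip\eps{y-u}.
\end{equation}
By Cauchy--Schwarz, $\ip\eps{\bar f-u}=\int\ip{P_{S,S'}\eps}{v-u}\,d\wh\theta\le\xi\sqrt T$. Using \eqref{eq:basic} with $y=\bar f$, and $\gamma^2\le T$, we get
\[
\ell\le B+Ks^2(D-\bar D)+2\xi\sqrt T-T/4 .
\]
This implies \eqref{eq:pilot}.

For \eqref{eq:cross}, let $w_v=(1-t)v+tY-y$. Since $w_v-t\eps\in S+S'+\R f$,
\[
\ip\eps{w_v}=t\tau^2+\ip{P_{S,S'}\eps}{w_v-t\eps}\le t\tau^2+\|P_{S,S'}\eps\|\,\|w_v\| .
\]
We integrate with respect to $\wh\theta$ and apply Cauchy--Schwarz, noting that
\[
\int\|w_v\|^2d\wh\theta=\|(1-t)\bar f+tY-y\|^2+(1-t)^2\gamma^2\le4\|g_t-y\|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Write $t=\wh t$ and $g=g_t$, and let $\OO$ be the minimum of $\OO(f,(1+\eta)\eps)$ and $\OO(\Pi_Sf,4\eps)$. Since $\wh f$ is the projection of $g$ onto $\R^n$, it is enough to prove that
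\begin{equation}\label{eq:goal}
\|f-g\|^2\le B+C\eta^{-1}\sigma^2(D+\zeta)+\OO^2 .
\end{equation}
By \eqref{eq:cert} and \eqref{eq:basic},
\begin{equation}\label{eq:star}
\|f-g\|^2\le B+2\ip\eps{g-u}-\frac\eta3\|g-u\|^2 .
\end{equation}

\medskip\noindent\emph{Case 1: $D\vee\zeta>n/32$.} The right-hand side of \eqref{eq:star} is at most $B+3\tau^2/\eta$, and $\tau^2\le68\sigma^2(D+\zeta)$ by \eqref{eq:N2}. This proves \eqref{eq:goal}. In the other two cases we assume $D\vee\zeta\le n/32$, so Lemma~\ref{lem:pilot} applies.

\medskip\noindent\emph{Case 2: $\bar D\le D$ and $t\le8KD/n$.} By \eqref{eq:star} and \eqref{eq:cross} with $y=u$,
\[
\|f-g\|^2\le B+2t\tau^2+12\xi^2/\eta .
\]
Here $2t\tau^2\le48K\sigma^2D$ and $\xi^2\le4\sigma^2(2D+\zeta)$, which proves \eqref{eq:goal}.

\medskip\noindent\emph{Case 3: $\bar D>D$ or $t>8KD/n$.} We claim that
\[
Ks^2(D-\bar D)\le\frac t4B+6K\sigma^2D-\frac K4\sigma^2\bar D .
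\]
If $\bar D>D$, this follows from $s^2\ge\sigma^2/4$. Otherwise $2KD/n\le t/4$, and we apply the upper bound in \eqref{eq:s} to $Ks^2D$ and the lower bound to $Ks^2\bar D$.

Since $K=640$, \eqref{eq:xi} gives $K\sigma^2\bar D/4\ge40\xi^2-160\sigma^2(D+\zeta)$. Thus \eqref{eq:pilot} becomes
\begin{equation}\label{eq:ell}
\ell+36\xi^2\le(1+t/4)B+C\sigma^2(D+\zeta).
\end{equation}
Let $\rho$ and $J$ be as in Lemma~\ref{lem:geo} with $y=g_0$. If $t=0$ or $\rho\ge\tau$, then $\|f-g\|^2\le(1-t)\ell$ and \eqref{eq:goal} follows from \eqref{eq:ell}. We may therefore assume that $t>0$ and $\omega:=1-\rho/\tau\in(0,1]$.

\medskip\noindent\emph{Step 1: comparing $\tau-\rho$ with the overfit.} Let $\nu=\eta/2$ and $y_q=Y+\nu(Y-g_q)$ for $q\in[0,1]$. For every $v\in\UU$,
\[
\|y_q-v\|^2-(1+\nu)^2\|Y-g_q\|^2=(1+\nu)\Big[\|Y-v\|^2-\|Y-g_q\|^2-\frac{\nu}{1+\nu}\|g_q-v\|^2\Big].
\]
So \eqref{eq:cert} holds at $q$ if and only if $d(y_q,\UU)\ge(1+\nu)\|Y-g_q\|$. Both sides are continuous in $q$, and $t>0$ is the smallest solution. Hence
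\[
d(y_t,\UU)=(1+\nu)\rho .
\]
Let $Z=f+(1+\eta)\eps=Y+2\nu\eps$. Since $2\tau-\rho\ge\tau$,
\[
\|Z-y_t\|=\nu\|2\eps-(Y-g)\|=\nu\sqrt{(2\tau-\rho)^2+2J}\le\nu\Big(2\tau-\rho+\frac J\tau\Big).
\]
By the triangle inequality,
\begin{equation}\label{eq:Z}
d(Z,\UU)\le\rho+\eta\tau+\frac{\eta J}{2\tau}.
\end{equation}
Next let $z=\Pi_Sf$ and $Z'=z+4\eps$, so that $Z'-Z=(3-\eta)\eps+z-f$. By concavity of the square root,
\[
\|Z'-Z\|\le(3-\eta)\tau+\frac1{2\tau}\Big[2\ip\eps{z-f}+\frac{\|z-f\|^2}{3-\eta}\Big].
\]
We have $\|z-f\|^2\le B$ and $2\ip\eps{z-f}\le B/8+8\|P_{S,S}\eps\|^2$. As $1/8+4/11\le1/2$, the bracket is at most $B/2+8\|P_{S,S}\eps\|^2$. Therefore
\begin{equation}\label{eq:Zprime}
d(Z',\UU)\le\rho+3\tau+\frac H{2\tau},\qquad\text{where}\quad H=\eta J+B/2+8\|P_{S,S}\eps\|^2 .
\end{equation}
Inequalities \eqref{eq:Z} and \eqref{eq:Zprime} give $\tau-\rho\le\OO+H/(2\tau)$. If $\tau-\rho>\OO$, we multiply $\tau-\rho-\OO\le H/(2\tau)$ by $\tau-\rho+\OO\le2\omega\tau$. In all cases we obtain
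\[
(\tau-\rho)^2\le\OO^2+\omega H .
\]
With Lemma~\ref{lem:geo}, \eqref{eq:N1} and $\eta\le1/4$, this yields
\begin{equation}\label{eq:last}
\|f-g\|^2\le\OO^2+\Big(1+\frac\omega4\Big)(1-t)\ell+\frac\omega2B+C\sigma^2(D+\zeta).
\end{equation}

\medskip\noindent\emph{Step 2: conclusion.} Suppose first that $\|Y-g_0\|\ge\tau$. Then $\rho\ge(1-t)\tau$, so $\omega\le t$. We insert \eqref{eq:ell} into \eqref{eq:last}. The coefficient of $B$ is at most
\[
\Big(1+\frac t4\Big)^2(1-t)+\frac t2=1-\frac{7t^2}{16}-\frac{t^3}{16}\le1,
\]
and \eqref{eq:goal} follows.

Suppose now that $\|Y-g_0\|<\tau$. Expanding the square gives $\ell<2\ip\eps{g_0-f}$. By \eqref{eq:cross}, applied at time $0$ with $y=f$, we get $\ell\le16\xi^2$. Then \eqref{eq:ell} implies $\frac{13}4\ell\le\frac54B+C\sigma^2(D+\zeta)$, so that
\[
\tfrac54\ell\le\tfrac12B+C\sigma^2(D+\zeta).
\]
Together with \eqref{eq:last} and $\omega\le1$, this proves \eqref{eq:goal}, and hence \eqref{eq:main}.

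\medskip\noindent\emph{Proof of \eqref{eq:crude}.} Let $w=(1+\eta)\eps$. Any candidate $(v,S')$ satisfies $\|f+w-v\|^2\ge\|w\|^2-\|P_{S',S'}w\|^2$, and hence
\[
\|w\|-\|f+w-v\|\le\|P_{S',S'}w\|^2/\|w\| .
\]
By \eqref{eq:N1},
\[
\OO(f,w)\le\frac54\min\Big\{\tau,\ \frac{4\sigma^2(2\wh D+\zeta)}{\tau}\Big\}.
\]
If $\zeta\le n/32$, we conclude from $n\sigma^2/2\le\tau^2\le3n\sigma^2$ and $\zeta^2/n\le\zeta$. Otherwise we use $\tau^2\le68\sigma^2\zeta$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
A Borel function on $\R^n$ is approximately continuous at Lebesgue-almost every point \citep[Section~1.7]{EG92}. Let $y$ be such a point for $h$ and for all the $h_\lambda$. Since the Gaussian density is bounded, $h(y+\sigma G)\to h(y)$ and $h_\lambda(y+\sigma G)\to h_\lambda(y)$ in probability as $\sigma\to0$. By the growth condition, the second convergence also holds in $L^2$. Fatou's lemma and the hypothesis at $f=y$ give
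\[
\|y-h(y)\|^2\le\liminf_{\sigma\to0}\E\|y-h(y+\sigma G)\|^2\le a^2\|y-h_\lambda(y)\|^2\qquad\text{for all }\lambda .
\]
For every $f$ and $\sigma>0$ the law of $Y$ has a density, so $\|Y-\wt f\|\le a\,d(Y,\FF)$ almost surely. The second claim follows from $\|f-\wt f\|\ge\|\eps\|-\|Y-\wt f\|$. \qed

\subsection{Proof of Theorem~\ref{thm:a}}
Suppose first that $D\vee\zeta\le\delta n/(2K)$. Then Lemma~\ref{lem:pilot} applies. By \eqref{eq:s} and \eqref{eq:xi},
\[
Ks^2D\le\delta B+6K\sigma^2D\qquad\text{and}\qquad4\xi^2-Ks^2\bar D\le16\sigma^2(D+\zeta).
\]
Hence \eqref{eq:pilot} gives $\|f-\bar f\|^2\le(1+\delta)B+C\sigma^2(D+\zeta)$. Either $\wh f_{[a]}=\bar f$, or $\wh f_{[a]}$ lies on the segment from $\bar f$ to $Y$, at distance $a\,d(Y,\UU)$ from $Y$. In the latter case we conclude by \eqref{eq:geo} with $y=\bar f$.

Suppose now that $D\vee\zeta>\delta n/(2K)$. Then $\tau^2\le C\sigma^2(D+\zeta)/\delta$ by \eqref{eq:N2}. Moreover,
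\[
\|f-\wh f_{[a]}\|\le\tau+a\|Y-u\|\le a\sqrt B+2a\tau .
\]
So $\|f-\wh f_{[a]}\|^2\le(1+\delta)a^2B+4a^2(1+1/\delta)\tau^2$, and the result follows. \qed

\subsection{Proof of Corollary~\ref{cor:ms}}
We write $\|\cdot\|_{L^2}$ for the $L^2$ norm of a random variable.

\begin{lemma}\label{lem:W}
Let $a\ge1$, $z\in\R^n$ and $m=(\sqrt n-a\sqrt{n-W(z)})_+$. Then
\[
m\le\big\|\big(\|G\|-a\,d(z+G,\VV)\big)_+\big\|_{L^2}\le m+3a .
\]
\end{lemma}

\begin{proof}
Let $U=\|G\|$ and $U'=d(z+G,\VV)$, whose $L^2$ norms are $\sqrt n$ and $\sqrt{n-W(z)}$. The lower bound follows from $U\le aU'+(U-aU')_+$ and Minkowski's inequality.

Both variables are $1$-Lipschitz functions of $G$, so their variances are at most one by the Gaussian Poincar\'e inequality. In particular, $\E U'\ge\sqrt{n-W(z)}-1$. Hence
\[
\|(U-aU')_+\|_{L^2}\le(\E U-a\,\E U')_++1+a\le m+2a+1 .\qedhere
\]
\end{proof}

We have $\UU\subset\VV$, and $\VV$ is invariant under dilations. So, for non-random $z$ and $\mu>0$, Lemma~\ref{lem:W} gives
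\[
\E\,\OO^2(z,\mu\eps)\le\mu^2\sigma^2\Big(\sqrt{\varphi(w)}+3\Big)^2,\qquad\text{where}\quad w=W\Big(\frac z{\mu\sigma}\Big)_+ .
\]
For $(z,\mu)=(f,1+\eta)$, this is at most $\sigma^2[(1+\eta)^3\varphi(W^*)+C/\eta]$, and $(1+\eta)^3\le1+4\eta$. For $(z,\mu)=(\Pi_Sf,4)$, it is at most $\sigma^2[17\varphi(W_S)+C]$. We now take expectations in \eqref{eq:main}, using
\[
\E\|f-\Pi_SY\|^2=d^2(f,S)+\sigma^2\dim(S),\qquad\E\zeta\le\log4,\qquad D(S)\ge1 .
\]
This proves (i). Part (ii) follows in the same way from Theorem~\ref{thm:a}.

For (iii), inequality \eqref{eq:oracle} implies the hypothesis of Theorem~\ref{thm:lower}, and here $d(Y,\FF)=d(Y,\VV)$. Take $f=z\in S$ and $\sigma=1$. Theorem~\ref{thm:lower} and Lemma~\ref{lem:W} give
\[
\psi(S)\ge\E\|z-\wt f\|^2\ge\big(\sqrt n-a\sqrt{n-W(z)}\big)_+^2 .
\]
It remains to take the supremum over $z\in S$. \qed

\subsection{Proof of Proposition~\ref{prop:two}}
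Let $\wt f=h(Y)$ be the estimator, $W=W(0)$ and $q=1/(4c)\le1/4$. Draw $f$ from $\mathcal N(0,(1-q)I_n)$ and take $\sigma^2=q$. Then $Y$ has the law of $G$, and given $Y$ the law of $f$ is $\mathcal N((1-q)Y,q(1-q)I_n)$. Integrating \eqref{eq:oracle} over $f$ gives
\[
nq(1-q)+\E\|h(G)-(1-q)G\|^2\le(1-q)(n-W)+W/4 .
\]
Hence $\E\|h(G)-(1-q)G\|^2\le(1-q)^2n-W/2$. We now apply \eqref{eq:oracle} with $f=0$ and $\sigma^2=1$, and then Minkowski's inequality. For all $S\in\SS$,
\[
\sqrt{\psi(S)}\ge\big(\E\|h(G)\|^2\big)^{1/2}\ge(1-q)\sqrt n-\sqrt{(1-q)^2n-W/2}\ge\frac W{4\sqrt n}.
\]
This is the claimed bound. \qed

\subsection{Proof of Corollary~\ref{cor:agg}}
Here $\VV=\FF_{\rm L}$, so $W^*=r$, and we apply Corollary~\ref{cor:ms}(i). The choice $S=\FF_{\rm L}$, for which $D(S)=r+2$, gives the bound for (L) and the term $r$ in $\psi_{\rm Cv}$. The choices $S=S_{\{j\}}$, for which $D(S)\le3+\log M$, give the bound for (MS).

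For (Cv) we use Maurey's argument. Let $g=\sum_jw_j\phi_j\in\FF_{\rm Cv}$, and let $g'$ be the average of $k$ independent draws of the $\phi_j$ with probabilities $w_j$. The expectation of $\|f-g'\|^2$ is at most $\|f-g\|^2+nL^2\sigma^2/k$. So some $m$ with $|m|\le k$ satisfies
\[
d^2(f,S_m)\le\|f-g\|^2+nL^2\sigma^2/k,\qquad D(S_m)\le4k\log(eM/k).
\]

For the converse, apply Theorem~\ref{thm:lower} with $a=1$ to the single estimator $\Pi_{\FF_{\rm L}}Y$. Then use Lemma~\ref{lem:W} at $z=f/\sigma\in\FF_{\rm L}$, where $W(z)=r$. \qed

\end{document}
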